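\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Elementary Proofs of Two Limit Theorems for\\
Poisson-Nernst-Planck Systems in Narrow Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Liu and Wang on the
Poisson-Nernst-Planck (PNP) system for two ion species in a narrow channel.
The first says that, as the channel shrinks to a segment, the global
attractors are upper semi-continuous in a rescaled $H^1$ norm. We deduce it
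from one monotonicity inequality, without estimating any second derivative.
The second describes the steady-state of the one-dimensional limiting system
for large Debye number. We obtain it from the maximum principle and
compactness, without invariant manifold theory. The argument also shows that
the steady-state is unique among all solutions, not only among those near the
singular orbit.
\end{abstract}

\section{Introduction}

The motion of ions in a membrane channel, under diffusion and their own
electric field, is commonly modeled by a Poisson-Nernst-Planck (PNP) system.
For two species with valences $z_1=\alpha_1>0$ and $z_2=-\alpha_2<0$, the
concentrations $c=(c_1,c_2)$ and the potential $\Phi$ satisfy
\begin{equation}\label{pnp}
 -\Delta\Phi=\lambda\, z\cdot c,\qquad
 \partial_tc_k=D_k\nabla\cdot(\nabla c_k+z_kc_k\nabla\Phi),\quad k=1,2.
\end{equation}
Here $z\cdot c=\alpha_1c_1-\alpha_2c_2$ is the charge density, $D_k>0$ are
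the diffusion constants, and $\lambda>0$ is the Debye number.

The same equations describe semiconductors, and much of their theory was
developed in that setting (see, e.g., \cite{FI,GG1,GG2,Gro} for the evolution
and \cite{Mar,Moc} for steady-states). One-dimensional steady-states for ion
channels were studied by matched asymptotics in \cite{BCEJ} and by geometric
singular perturbation theory in \cite{EL,Liu,LX}. Uniqueness results for
special boundary data and for weak currents are found in \cite{PJ} and
\cite{CIL}, respectively.

In \cite{LW}, Liu and Wang derived a one-dimensional limit of \eqref{pnp} for
a thin tube of variable radius and proved two theorems about it. Their
Theorem~2.3 is the upper semi-continuity of the global attractors. Its proof
constructs special extensions of the boundary data, uses second-order
estimates and Sobolev inequalities uniformly in the radius, and estimates the
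time derivative of the error. Their Theorem~2.4, detailed in their
Theorem~4.3, gives a locally unique steady-state near an explicit singular
orbit when $\lambda$ is large. Its proof uses a blow-up of the slow manifold,
Fenichel theory, transversality computations and the Exchange Lemma. We do
not know of a later simplification of either proof.

In this paper we prove both theorems without those tools. For the attractors,
the point is that the PNP operator is strongly monotone up to an $L^2$ term,
with constants independent of the radius. We apply this inequality to a
solution and its time translate, then to a three-dimensional and a
one-dimensional solution, and finally to two points of the attractors. The
last application turns $L^2$ closeness into $H^1$ closeness at a fixed time.
For the steady-states, the point is that the quasi-Fermi potentials have no
boundary layers. They are uniformly Lipschitz, and so are their normalized
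differences for two solutions. The first fact gives convergence and the second
gives uniqueness.

Several ingredients are borrowed. Comparing trajectories on a finite time
interval and then using attraction is the scheme of Hale and Raugel
\cite{HR}, followed in \cite{LW}. Time weights are a standard device for
parabolic smoothing and also occur in \cite{LW}. Treating the drift term
through the Poisson equation is customary for drift-diffusion systems.
Quasi-Fermi potentials, their maximum principle bounds, existence by
Schauder's theorem and the boundary layer equation are classical
\cite{Mar,Moc}. The singular orbit and the flux formulas are due to
\cite{Liu,LW}. Our contribution is the shorter route to the two theorems,
together with the uniqueness argument of Section~\ref{s:unique}.

Section 2 sets up the two problems and states the theorems. Section 3 treats
the attractors and Section 4 the steady-states; these two sections can be read
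independently.

\section{Setting of the problem and main results}

\subsection{The three-dimensional system and its one-dimensional limit}

The channel is
\[
 \Omega_\e=\{(x,Y)\in(0,1)\times\R^2:\ |Y|<g(x,\e)\},
\]
where $g$ is $C^3$, $g(x,0)=0$, and $g_0(x)=\partial_\e g(x,0)>0$ on $[0,1]$.
(In \cite{LW} it is also assumed that $g_x=0$ at $x=0,1$; our estimates do not
use this.) Thus
\begin{equation}\label{g}
 g(\cdot,\e)/\e=g_0+O(\e)\quad\text{in }C^1[0,1].
\end{equation}
Fix $\e_0\in(0,1]$ such that $g/\e\ge g_0/2$ for $0<\e\le\e_0$, and put
$h=g_0^2$. On the wall $|Y|=g$ the normal derivatives of $\Phi,c_1,c_2$
vanish. At the ends,
\begin{equation}\label{bc}
 (\Phi,c_1,c_2)=(\phi_0,l_1,l_2)\ \text{ at }x=0,\qquad
 (\Phi,c_1,c_2)=(0,r_1,r_2)\ \text{ at }x=1,
\end{equation}
with constants $\phi_0\in\R$ and $l_k,r_k>0$. The limiting system, on
$\Omega_0=(0,1)$ with the conditions \eqref{bc}, is
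\begin{equation}\label{lim}
 -\frac1h\partial_x(h\,\partial_x\Phi)=\lambda\,z\cdot c,\qquad
 \partial_tc_k=\frac{D_k}{h}\,
 \partial_x\big(h(\partial_xc_k+z_kc_k\partial_x\Phi)\big).
\end{equation}

The two systems have the same weak form. For scalar or vector functions set
\[
 (q,\zeta)_\e=\frac1{\pi\e^2}\int_{\Omega_\e}q\cdot\zeta\,dx\,dY\quad(\e>0),
 \qquad (q,\zeta)_0=\int_0^1h\,q\cdot\zeta\,dx .
\]
For $0\le\e\le\e_0$, let $V_\e$ be the space of functions, or of pairs of
functions, in $H^1(\Omega_\e)$ that vanish at both ends. Fix
$M\ge\max_k\{\alpha_kl_k,\alpha_kr_k\}$ and let
\[
 \Sigma_\e=\{c\in H^1(\Omega_\e)^2:\ c_k|_{x=0}=l_k,\ \ c_k|_{x=1}=r_k,\ \
 0\le\alpha_kc_k\le M\}.
\]
For $c\in\Sigma_\e$ define $\Phi_\e[c]\in\phi_0(1-x)+V_\e$ and
$A_\e c\in V_\e'$ by requiring, for all $\zeta\in V_\e$,
\begin{align}
 (\nabla\Phi_\e[c],\nabla\zeta)_\e&=\lambda(z\cdot c,\zeta)_\e,\label{poisson}\\
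 \langle A_\e c,\zeta\rangle&=\sum_{k=1}^2D_k
 \big(\nabla c_k+z_kc_k\nabla\Phi_\e[c],\nabla\zeta_k\big)_\e.\label{A}
\end{align}
A solution is a $\Sigma_\e$-valued function
$c\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ with
$\partial_tc+A_\e c=0$ in $V_\e'$, where $L^2$ is embedded in $V_\e'$ through
$(\cdot,\cdot)_\e$.

The first theorem presupposes that the attractors exist. As in
\cite[Section 2.1]{LW}, we take this from the theory of the semiconductor
equations \cite{GG1,GG2,Gro}, in the following form.

\begin{prop}\label{background}
For each fixed $\e\in[0,\e_0]$, every $c\in\Sigma_\e$ is the initial value of
a unique solution $S_\e(t)c$. The semiflow $S_\e$ has a global attractor: an
$H^1$-compact set $\cA_\e\subset\Sigma_\e$ that satisfies
$S_\e(t)\cA_\e=\cA_\e$ for $t\ge0$ and attracts the $H^1$-bounded subsets of
$\Sigma_\e$.
\end{prop}

This statement carries no information on the dependence on $\e$. All such
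information will be proved below.

\begin{rem}
We recall why working in $\Sigma_\e$ is no restriction. For a nonnegative
solution that is bounded on finite time intervals, put $n_k=\alpha_kc_k$ and
test the $k$th equation with $(n_k-M)_+/D_k$. By \eqref{poisson}, the drift
terms add up to $\lambda(n_1-n_2,G(n_1)-G(n_2))_\e\ge0$, where
$G(s)=\frac12(s^2-M^2)_+$. By Poincar\'e's inequality,
$\sum_k(\alpha_kD_k)^{-1}\|(n_k-M)_+\|^2$ therefore decreases at an
exponential rate. It stays zero if it is zero initially, and it vanishes on
bounded invariant sets.
\end{rem}

Let $\D$ be the unit disk and $\Omega=(0,1)\times\D$. For a function $\zeta$
on $\Omega_\e$, $\e>0$, put $\hat\zeta(x,y)=\zeta(x,g(x,\e)y)$ and
\[
 \|\zeta\|_{X_\e}^2=\|\hat\zeta\|_{H^1(\Omega)}^2
 +\e^{-2}\|\nabla_y\hat\zeta\|_{L^2(\Omega)}^2 .
\]
Functions of $x$ alone are also regarded as functions on $\Omega_\e$, so that
$\Sigma_0\subset\Sigma_\e$.

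\begin{thm}[{\cite[Theorem 2.3]{LW}}]\label{usc}
For every $\eta>0$ there is $\e_1>0$ such that
$\dist_{X_\e}(c,\cA_0)\le\eta$ whenever $0<\e\le\e_1$ and $c\in\cA_\e$.
\end{thm}

\subsection{The steady-state problem for the limiting system}

Put $\mu^2=1/\lambda$ and $n_k=\alpha_kc_k$, and write $\phi$ for the
potential. The steady-states of \eqref{lim} are the solutions of
\begin{equation}\label{ss}
 \mu^2(h\phi')'=h(n_2-n_1),\qquad h(c_k'+z_kc_k\phi')=-J_k,\quad k=1,2,
\end{equation}
that satisfy \eqref{bc}. The constants $J_k$ are unknown, and the flux
densities are $D_kJ_k$. With $u=\mu h\phi'$, the orbit of a solution is
\[
 \Gamma_\mu=\{(\phi(x),u(x),n_1(x),n_2(x),J_1,J_2,x):0\le x\le1\}\subset\R^7 .
\]
In \cite{LW}, the pair $(n_1,n_2)$ is replaced by $v=h(n_2-n_1)$ and
$w=\alpha_1n_1+\alpha_2n_2$, a change of coordinates independent of $\mu$.
Using $\xi=x/\mu$ as time and then setting $\mu=0$ gives the limiting fast
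system
\begin{equation}\label{fast}
 \dot\phi=\frac uh,\quad \dot u=h(n_2-n_1),\quad
 \dot n_k=-\frac{z_kn_ku}{h},\quad \dot J_k=0,\quad \dot x=0 .
\end{equation}

To describe the singular orbit, let
\begin{gather*}
 n_L=(\alpha_1l_1)^{\frac{\alpha_2}{\alpha_1+\alpha_2}}
     (\alpha_2l_2)^{\frac{\alpha_1}{\alpha_1+\alpha_2}},\qquad
 n_R=(\alpha_1r_1)^{\frac{\alpha_2}{\alpha_1+\alpha_2}}
     (\alpha_2r_2)^{\frac{\alpha_1}{\alpha_1+\alpha_2}},\\
 \beta=\frac1{\alpha_1}+\frac1{\alpha_2},\qquad
 \rho=\int_0^1\frac{dx}{h},\qquad
 \Lambda=\frac{n_L-n_R}{\ln n_L-\ln n_R},
\end{gather*}
with $\Lambda=n_L$ if $n_L=n_R$. Define
\begin{gather}
 J_k^0=\frac{\Lambda}{\alpha_k\rho}\Big(\ln\frac{l_k}{r_k}+z_k\phi_0\Big),
 \qquad n(x)=n_L+\frac{n_R-n_L}{\rho}\int_0^x\frac{ds}{h},\label{J0}\\
 \psi(x)=\phi_0+\frac1{\alpha_1+\alpha_2}
 \Big(\ln\frac{\alpha_1l_1}{\alpha_2l_2}
 +(\alpha_2J_2^0-\alpha_1J_1^0)\int_0^x\frac{ds}{hn}\Big).\label{psi}
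\end{gather}
The \emph{singular orbit} $\Gamma_0$ is the union of three pieces:
\begin{itemize}
\item[(i)] the regular layer
$\{(\psi(x),0,n(x),n(x),J_1^0,J_2^0,x):0\le x\le1\}$;
\item[(ii)] the left boundary layer, which is the forward orbit of
\eqref{fast} from the point $(\phi_0,u_L,\alpha_1l_1,\alpha_2l_2,J_1^0,J_2^0,0)$,
where
\[u_L=\sgn(\alpha_1l_1-\alpha_2l_2)\,h(0)\sqrt{2(l_1+l_2-\beta n_L)};\]
\item[(iii)] the right boundary layer, which is the backward orbit of
\eqref{fast} from the point $(0,u_R,\alpha_1r_1,\alpha_2r_2,J_1^0,J_2^0,1)$,
where
\[u_R=\sgn(\alpha_2r_2-\alpha_1r_1)\,h(1)\sqrt{2(r_1+r_2-\beta n_R)}.\]
\end{itemize}

\begin{thm}\label{steady}
The two boundary layers tend to the corresponding ends of the regular layer.
Problem \eqref{ss}, \eqref{bc} has a solution for every $\mu>0$, and exactly
one solution for all sufficiently small $\mu>0$. As $\mu\to0$, the orbit
$\Gamma_\mu$ converges to $\Gamma_0$ in the Hausdorff distance, and the flux
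densities converge to $D_kJ_k^0$.
\end{thm}

\begin{rem}
This contains Theorems 2.4 and 4.3 of \cite{LW}; expanding
$\ln n_L-\ln n_R$ in \eqref{J0} gives the flux formulas displayed there. In
those theorems uniqueness is asserted near $\Gamma_0$, and it is assumed that
$\alpha_1l_1\ne\alpha_2l_2$ and $\alpha_1r_1\ne\alpha_2r_2$. Here equality is
allowed, in which case the corresponding boundary layer is a point.
\end{rem}

\section{Upper semi-continuity of the attractors}

In this section $C$ denotes constants that do not depend on
$\e\in[0,\e_0]$, on time, or on the functions involved. We write $\|\cdot\|$
for the norm of $(\cdot,\cdot)_\e$. By \eqref{g}, $\|\zeta\|$ is uniformly
equivalent to $\|\hat\zeta\|_{L^2(\Omega)}$. In particular, for a function of
$x$ alone, the norms for different $\e\ge0$ are uniformly equivalent.

\subsection{A monotonicity inequality}

For $\e>0$ let $\bar\zeta(x)=\pi^{-1}\int_\D\hat\zeta(x,y)\,dy$ be the mean of
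$\zeta$ over a cross-section. The chain rule gives
\[
 \partial_x\hat\zeta=\partial_x\zeta+g_x\,y\cdot\nabla_Y\zeta,\qquad
 \nabla_y\hat\zeta=g\,\nabla_Y\zeta ,
\]
and $|g|+|g_x|\le C\e$. Poincar\'e's inequality, on $(0,1)$ and on $\D$
respectively, then yields
\begin{align}
 \|\zeta\|+\|\zeta\|_{X_\e}&\le C\|\nabla\zeta\|
 &&\text{for }\zeta\in V_\e,\label{poin}\\
 \|\zeta-\bar\zeta\|+\|\bar\zeta'-\overline{\partial_x\zeta}\|
 &\le C\e\|\nabla\zeta\|&&\text{for }\zeta\in H^1(\Omega_\e).\label{mean}
\end{align}
Of course $\|\zeta\|\le C\|\nabla\zeta\|$ on $V_0$ as well. We give $V_\e$
the norm $\|\nabla\zeta\|$ and denote the dual norm by $\|\cdot\|_*$. From
\eqref{poisson}, \eqref{A} and \eqref{poin} we get, for $b,c\in\Sigma_\e$,
\begin{equation}\label{basic}
 \|\nabla\Phi_\e[c]\|\le C,\quad
 \|\nabla(\Phi_\e[c]-\Phi_\e[b])\|\le C\|c-b\|,\quad
 \|A_\e c\|_*\le C(1+\|\nabla c\|).
\end{equation}
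We shall use the standard identity
$\frac{d}{dt}\|w\|^2=2\langle\partial_tw,w\rangle$, valid when
$w\in L^2(0,T;V_\e)$ and $\partial_tw\in L^2(0,T;V_\e')$.

\begin{lem}\label{mono}
Let $\kappa=\frac12\min\{D_1,D_2\}$. For $0\le\e\le\e_0$ and
$b,c\in\Sigma_\e$,
\[
 \kappa\|\nabla(c-b)\|^2\le\langle A_\e c-A_\e b,c-b\rangle+C\|c-b\|^2 .
\]
\end{lem}

\begin{proof}
Put $w=c-b$. The difference of the drifts is
\[
 c_k\nabla\Phi_\e[c]-b_k\nabla\Phi_\e[b]
 =w_k\nabla\Phi_\e[c]+b_k\nabla(\Phi_\e[c]-\Phi_\e[b]).
\]
Since $w_k\in V_\e$ is bounded, $w_k^2$ is an admissible test function in
\eqref{poisson}. Hence
\[
 |(w_k\nabla\Phi_\e[c],\nabla w_k)_\e|
 =\tfrac\lambda2|(z\cdot c,w_k^2)_\e|\le\tfrac{\lambda M}2\|w_k\|^2 .
\]
The second term has norm at most $C\|w\|$ by \eqref{basic}. Therefore
\[
 \langle A_\e c-A_\e b,w\rangle\ge
 2\kappa\|\nabla w\|^2-C\|w\|^2-C\|w\|\,\|\nabla w\|,
\]
and Young's inequality finishes the proof.
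\end{proof}

\subsection{Uniform estimates on the attractors}

Let $\ell\in\Sigma_0$ be the pair $\ell_k=(1-x)l_k+xr_k$. Since
$\|A_\e\ell\|_*\le C$ and $\|c-\ell\|\le C$, Lemma~\ref{mono} with $b=\ell$
gives
\begin{equation}\label{coer}
 \tfrac\kappa2\|\nabla(c-\ell)\|^2\le\langle A_\e c,c-\ell\rangle+C
 \qquad\text{for }c\in\Sigma_\e .
\end{equation}
Along a solution the pairing equals $-\frac12\frac d{dt}\|c-\ell\|^2$.
Integrating and using \eqref{basic}, we find that every solution satisfies
\begin{equation}\label{energy}
 \int_0^T\big(\|\nabla c\|^2+\|\partial_tc\|_*^2\big)\,dt\le C(1+T).
\end{equation}

\begin{lem}\label{smooth}
For $0\le\e\le\e_0$, $c^*\in\cA_\e$ and $\zeta\in V_\e$,
\[
 |\langle A_\e c^*,\zeta\rangle|\le C\|\zeta\|\qquad\text{and}\qquad
 \|\nabla c^*\|\le C .
\]
\end{lem}

\begin{proof}
Choose a solution $c(t)$ in $\cA_\e$ with $c(1)=c^*$. For $0<\tau\le1$ let
$w(t)=(c(t+\tau)-c(t))/\tau$. By Lemma~\ref{mono},
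\[
 \frac12\frac d{dt}\|w\|^2+\kappa\|\nabla w\|^2\le C\|w\|^2 .
\]
Since $\|w\|^2\le\|w\|_*\|\nabla w\|$, it follows for $0<t<1$ that
\[
 \frac12\frac d{dt}\big(t^2\|w\|^2\big)
 \le Ct\|w\|_*\|\nabla w\|-\kappa t^2\|\nabla w\|^2\le C\|w\|_*^2 .
\]
Now $w(t)$ is the average of $\partial_tc$ over $(t,t+\tau)$, so
\eqref{energy} gives
\[
 \|w(1)\|^2\le C\int_0^1\|w\|_*^2\,dt\le C\int_0^2\|\partial_tc\|_*^2\,dt\le C.
\]
Consequently
\[
 \Big|\frac1\tau\int_1^{1+\tau}\langle A_\e c(t),\zeta\rangle\,dt\Big|
 =|(w(1),\zeta)_\e|\le C\|\zeta\| .
\]
The solution is continuous in $L^2$ and stays in an $H^1$-compact set, so it
is continuous in $H^1$. By \eqref{basic} and dominated convergence, the
integrand is then continuous in $t$. Letting $\tau\to0$ proves the first
bound. The second follows from the first, with $\zeta=c^*-\ell$, and
\eqref{coer}.
\end{proof}

\subsection{Comparison with the limiting system}

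For $\e>0$ define $P\zeta=\theta\bar\zeta$, where $\theta=g^2/(\e^2h)$. The
weight is chosen so that
\begin{equation}\label{adj}
 (q,\zeta)_\e=(q,P\zeta)_0\qquad\text{for }q\in L^2(0,1).
\end{equation}
By \eqref{g}, $\theta=1+O(\e)$ in $C^1$. Hence $\|P\zeta\|\le C\|\zeta\|$.
Moreover, for $\zeta\in V_\e$, the function
\[
 (P\zeta)'-P\partial_x\zeta
 =\theta'\bar\zeta+\theta\,(\bar\zeta'-\overline{\partial_x\zeta})
\]
has norm at most $C\e\|\nabla\zeta\|$, by \eqref{poin} and \eqref{mean}. Thus
$P$ maps $V_\e$ boundedly into $V_0$, and
\begin{equation}\label{comm}
 |(q,\partial_x\zeta)_\e-(q,(P\zeta)')_0|\le C\e\|q\|\,\|\nabla\zeta\|
 \qquad\text{for }q\in L^2(0,1),\ \zeta\in V_\e .
\end{equation}

\begin{lem}\label{compare}
Let $0<\e\le\e_0$, $c\in\Sigma_\e$, $b\in\Sigma_0$ and $w=c-b$. Then
\[
 \tfrac\kappa2\|\nabla w\|^2\le\langle A_\e c,w\rangle-\langle A_0b,Pw\rangle
 +C\|w\|^2+C\e^2(1+\|b'\|^2).
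\]
\end{lem}

\begin{proof}
Let $\zeta\in V_\e$. By \eqref{poisson} and \eqref{adj},
\[
 (\nabla\Phi_\e[b],\nabla\zeta)_\e=\lambda(z\cdot b,P\zeta)_0
 =(\Phi_0[b]',(P\zeta)')_0 .
\]
So \eqref{comm}, with $q=\Phi_0[b]'$ and $\zeta=\Phi_\e[b]-\Phi_0[b]$, gives
$\|\nabla(\Phi_\e[b]-\Phi_0[b])\|\le C\e$. We may therefore replace
$\Phi_\e[b]$ by $\Phi_0[b]$ in $\langle A_\e b,w\rangle$, with an error of at
most $C\e\|\nabla w\|$. Applying \eqref{comm} again, with
$q=b_k'+z_kb_k\Phi_0[b]'$ and $\zeta=w_k$, we obtain
\[
 |\langle A_\e b,w\rangle-\langle A_0b,Pw\rangle|
 \le C\e(1+\|b'\|)\|\nabla w\| .
\]
Insert this in Lemma~\ref{mono} and use Young's inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{usc}]
By Lemma~\ref{smooth} and \eqref{mean}, the set
$\mathcal B=\{\bar c:c\in\cA_\e,\ 0<\e\le\e_0\}$ is an $H^1$-bounded subset of
$\Sigma_0$. Hence
\[
 \omega(T):=\sup_{b\in\mathcal B}\dist_{L^2(0,1)}(S_0(T)b,\cA_0)\to0
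 \quad\text{as }T\to\infty .
\]
Given $T>0$ and $c^*\in\cA_\e$, choose a solution $c(t)$ in $\cA_\e$ with
$c(T)=c^*$. Put $b(t)=S_0(t)\overline{c(0)}$ and $w=c-b$. Then
$\|w(0)\|\le C\e$, again by Lemma~\ref{smooth} and \eqref{mean}. By
\eqref{adj},
\[
 \langle\partial_tw,\zeta\rangle
 =-\langle A_\e c,\zeta\rangle+\langle A_0b,P\zeta\rangle
 \qquad\text{for }\zeta\in V_\e ,
\]
so Lemma~\ref{compare} gives
\[
 \frac d{dt}\|w\|^2\le C\|w\|^2+C\e^2(1+\|b'\|^2).
\]
Gronwall's lemma and \eqref{energy} for $b$ yield $\|w(T)\|\le C\e e^{CT}$.
Thus there is $b^*\in\cA_0$ with
\[
 \|c^*-b^*\|\le C\big(\e e^{CT}+\omega(T)\big).
\]

Now apply Lemma~\ref{compare} to the points $c^*$ and $b^*$. By
Lemma~\ref{smooth}, both pairings are bounded by $C\|c^*-b^*\|$, and
$\|(b^*)'\|\le C$. Since also $\|c^*-b^*\|\le C$, we conclude with
\eqref{poin} that
\[
 \|c^*-b^*\|_{X_\e}^2\le C\|c^*-b^*\|+C\e^2
 \le C\big(\e e^{CT}+\omega(T)\big).
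\]
The right-hand side does not depend on $c^*$. It is at most $\eta^2$ if we
choose first $T$ large and then $\e$ small.
\end{proof}

\section{Steady-states of the limiting system}

In this section $C$ denotes constants independent of $\mu\in(0,1]$ and of the
solution. We first rewrite the problem. For any solution of \eqref{ss},
\eqref{bc}, the function $c_ke^{z_k\phi}$ has derivative
$-J_ke^{z_k\phi}/h$. It is thus monotone, and it is positive at both ends, so
$c_k>0$. We may therefore introduce the quasi-Fermi potentials $f=(f_1,f_2)$
by
\[
 n_k=e^{z_k(f_k-\phi)} .
\]
The end values of $\phi,f_1,f_2$ are fixed by \eqref{bc}, and \eqref{ss}
becomes
\begin{equation}\label{qf}
 \mu^2(h\phi')'=hN(\phi,f),\qquad hn_kf_k'=(-1)^kJ_k ,
\end{equation}
where
\[
 N(\phi,f)=n_2-n_1=e^{\alpha_2(\phi-f_2)}-e^{-\alpha_1(\phi-f_1)} .
\]
Integrating $f_k'$ over $(0,1)$ gives
\begin{equation}\label{J}
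 J_k=\frac{\ln(l_k/r_k)+z_k\phi_0}{\alpha_k\int_0^1(hn_k)^{-1}\,dx}.
\end{equation}
The function $N$ is strictly increasing in $\phi$ and vanishes at
$\Psi(f)=(\alpha_1f_1+\alpha_2f_2)/(\alpha_1+\alpha_2)$. Directly from the
definitions,
\begin{equation}\label{id}
 \Psi(f)=\phi+\frac{\ln(n_1/n_2)}{\alpha_1+\alpha_2},\qquad
 f_1-f_2=\frac{\ln n_1}{\alpha_1}+\frac{\ln n_2}{\alpha_2}.
\end{equation}
In particular, $e^{(f_1-f_2)/\beta}$ is the common value of $n_1$ and $n_2$
when $\phi=\Psi(f)$. It equals $n_L$ at $x=0$ and $n_R$ at $x=1$.

\subsection{Existence and a priori bounds}

\begin{lem}\label{bounds}
A solution exists for every $\mu>0$. For $\mu\le1$, every solution satisfies
\[
 |\phi|+|u|+|f_k|+|f_k'|+|J_k|\le C,\qquad C^{-1}\le n_k\le C .
\]
\end{lem}

\begin{proof}
Let $B>0$ bound the absolute values of $\phi,f_1,f_2$ at the two ends. Since
$f_k$ is monotone, $|f_k|\le B$. At an interior maximum of $\phi$ we have
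$N\le0$, that is, $\phi\le\Psi(f)\le B$. Minima are treated in the same way,
so $|\phi|\le B$. This bounds $n_k$ above and below. Then \eqref{J} bounds
$J_k$, and \eqref{qf} bounds $f_k'$. Finally, $|u'|\le C/\mu$, and every
interval of length $\mu$ in $[0,1]$ contains a point where $|\mu\phi'|\le2B$.
Hence $|u|\le C$.

For existence, let $K$ be the maximum of $\partial_\phi N$ on $[-B,B]^3$.
Given $(\phi,f)\in C([0,1];[-B,B]^3)$, put $n_k=e^{z_k(f_k-\phi)}$ and solve
the linear equations
\[
 (hn_k\tilde f_k')'=0,\qquad
 -\mu^2h^{-1}(h\tilde\phi')'+K\tilde\phi=K\phi-N(\phi,f)
\]
with the prescribed end values. Then $|\tilde f_k|\le B$ by monotonicity. The
expression $K\phi-N(\phi,f)$ is nondecreasing in $\phi$, and
$N(-B,f)\le0\le N(B,f)$, so it lies in $[-KB,KB]$. The maximum principle gives
$|\tilde\phi|\le B$. Thus $(\phi,f)\mapsto(\tilde\phi,\tilde f)$ is a
continuous map of $C([0,1];[-B,B]^3)$ into itself, and for fixed $\mu$ its
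image is bounded in $C^1$. By Schauder's theorem it has a fixed point, which
solves \eqref{qf}.
\end{proof}

\subsection{The fast equation and the boundary layers}

The quantities $f_1,f_2$ are constant along \eqref{fast}; up to additive
constants they are the integrals $H_3,H_2$ of \cite{LW}. Hence \eqref{fast}
reduces to
\begin{equation}\label{layer}
 \ddot\varphi=N(\varphi,f),\qquad u=h\dot\varphi,
\end{equation}
with $f\in\R^2$ and $h$ constant. Put
\[
 W(\varphi)=\int_{\Psi(f)}^\varphi N(s,f)\,ds
 =\frac{n_1}{\alpha_1}+\frac{n_2}{\alpha_2}-\beta e^{(f_1-f_2)/\beta},
 \qquad n_k=e^{z_k(f_k-\varphi)} .
\]

\begin{lem}\label{layers}
The only bounded solution of \eqref{layer} on $\R$ is $\varphi\equiv\Psi(f)$.
For each prescribed $\varphi(0)$ there is exactly one bounded solution on
$[0,\infty)$. It satisfies
\begin{equation}\label{first}
 \dot\varphi=\sgn(\Psi(f)-\varphi)\sqrt{2W(\varphi)},
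\end{equation}
and $(\varphi,\dot\varphi)\to(\Psi(f),0)$ as $\xi\to\infty$.
\end{lem}

\begin{proof}
If $\delta$ is the difference of two solutions, then
$\frac{d^2}{d\xi^2}\delta^2\ge2\delta\ddot\delta\ge0$, and the last inequality
is strict where $\delta\ne0$. A bounded convex function is constant on $\R$
and nonincreasing on $[0,\infty)$. This gives both uniqueness statements.

The function $W$ is positive except for a nondegenerate zero minimum at
$\Psi(f)$. So the right-hand side of \eqref{first} is $C^1$, and each forward
solution of \eqref{first} tends monotonically to $\Psi(f)$. Differentiation
shows that it solves \eqref{layer}.
\end{proof}

For $f=f(0)$ and $\varphi(0)=\phi_0$, formula \eqref{first} gives
$h(0)\dot\varphi(0)=u_L$. The bounded solution is therefore the left boundary
layer. For $f=f(1)$ and $\varphi(0)=0$, reversing $\xi$ gives the right
boundary layer in the same way.

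\subsection{The regular layer and convergence of orbits}

\begin{prop}\label{conv}
Let $\mu\to0$ along a sequence, and choose any solution for each $\mu$. Then
$J_k\to J_k^0$, $n_k\to n$ pointwise on $(0,1)$, and $\Gamma_\mu\to\Gamma_0$
in the Hausdorff distance. The boundary layers tend to the ends of the regular
layer, and
\begin{equation}\label{slow}
 \beta hn'=-(J_1^0+J_2^0).
\end{equation}
\end{prop}

\begin{proof}
The asserted limits do not depend on the sequence, so we may pass to
subsequences. By Lemma~\ref{bounds} we may assume that $f\to f^*$ uniformly
and $J_k\to J_k^*$. Put $\psi^*=\Psi(f^*)$ and $n^*=e^{(f_1^*-f_2^*)/\beta}$.

Let $x_\mu\to x_*$ in $[0,1]$. The functions
$\varphi(\xi)=\phi(x_\mu+\mu\xi)$ and $U(\xi)=u(x_\mu+\mu\xi)$ are uniformly
bounded. They solve $\dot\varphi=U/h$ and $\dot U=hN(\varphi,f)$, with $h$ and
$f$ evaluated at $x_\mu+\mu\xi$. By the Arzel\`a-Ascoli theorem, every
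subsequence has a further subsequence converging locally uniformly to a
bounded solution of \eqref{layer} with $f=f^*(x_*)$ and $h=h(x_*)$.
Lemma~\ref{layers} identifies the limit in two cases.
\begin{itemize}
\item[(a)] If $\min\{x_\mu,1-x_\mu\}/\mu\to\infty$, the limit is defined on
$\R$. Hence
\[(\phi,u,n_1,n_2)(x_\mu)\to(\psi^*,0,n^*,n^*)(x_*).\]
\item[(b)] If $x_\mu\equiv0$ or $x_\mu\equiv1$, the limit is defined on a
half-line. Hence $(\phi,u,n_1,n_2)(x_\mu+\mu\xi)$ converges, locally uniformly
in $\xi$, to the first four components of the left or right boundary layer.
\end{itemize}

By (a), $n_k\to n^*$ pointwise on $(0,1)$. Dominated convergence in the
integrated form of $f_k'=(-1)^kJ_k/(hn_k)$ gives
\begin{equation}\label{limf}
 hn^*(f_k^*)'=(-1)^kJ_k^*,\qquad k=1,2 .
\end{equation}
Subtracting these equations, we get $\beta h(n^*)'=-(J_1^*+J_2^*)$. Since
$n^*(0)=n_L$ and $n^*(1)=n_R$, it follows that $n^*=n$. As
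$\int_0^1(hn)^{-1}dx=\rho/\Lambda$, passing to the limit in \eqref{J} gives
$J_k^*=J_k^0$, and \eqref{slow} follows. By \eqref{id} and \eqref{limf},
$\psi^*$ and $\psi$ have the same value at $0$ and the same derivative, so
$\psi^*=\psi$. Lemma~\ref{layers} now shows that the boundary layers tend to
the ends of the regular layer. In particular $\Gamma_0$ is compact.

Take any points of $\Gamma_\mu$, with last coordinates $x_\mu$. Along a
subsequence, either (a) applies, or one of $x_\mu/\mu$ and $(1-x_\mu)/\mu$ has
a finite limit and we can use (b). In both cases the points converge to a
point of $\Gamma_0$. Conversely, by (a) and (b), every point of the boundary
layers, and every point of the regular layer with $0<x<1$, is a limit of
points of $\Gamma_\mu$. These points are dense in $\Gamma_0$, so
$\Gamma_\mu\to\Gamma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{steady}}\label{s:unique}

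After Lemma~\ref{bounds} and Proposition~\ref{conv}, only uniqueness remains.
Suppose that, along a sequence $\mu\to0$, there are two distinct solutions
$(\phi,f)$ and $(\tilde\phi,\tilde f)$. Write $\delta\phi=\phi-\tilde\phi$,
and likewise for the other quantities, and put
$m=\max_k\|\delta f_k\|_\infty$.

Wherever $\delta\phi>m$, we have $\phi-f_k>\tilde\phi-\tilde f_k$ for both
$k$, and so $(h\,\delta\phi')'>0$ by \eqref{qf}. Since $\delta\phi$ vanishes
at the ends, its maximum cannot exceed $m$. By symmetry $|\delta\phi|\le m$,
and in particular $m>0$. Lemma~\ref{bounds}, \eqref{J} and \eqref{qf} now
give, in turn,
\[
 |\delta n_k|\le Cm,\qquad |\delta J_k|\le Cm,\qquad |\delta f_k'|\le Cm .
\]
Along a subsequence, therefore, $\delta f_k/m\to F_k$ uniformly and weakly in
$H^1$, $\delta n_k/m\to\nu_k$ weakly in $L^2$, and
$(-1)^k\delta J_k/m\to\gamma_k$. The functions $F_k$ are Lipschitz, they
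vanish at both ends, and
\begin{equation}\label{one}
 \max_k\|F_k\|_\infty=1 .
\end{equation}

For $\zeta\in C_c^\infty(0,1)$, the Poisson equation gives
\[
 \int_0^1h\zeta\,\frac{\delta n_2-\delta n_1}{m}\,dx
 =\mu^2\int_0^1(h\zeta')'\,\frac{\delta\phi}{m}\,dx\to0 .
\]
Hence $\nu_1=\nu_2=:\nu$. Next, taking differences in \eqref{id} and
\eqref{qf}, we have
\[
 \delta f_1-\delta f_2=\sum_{k=1}^2\frac{\delta n_k}{\alpha_k}
 \int_0^1\frac{ds}{\tilde n_k+s\,\delta n_k},\qquad
 hn_k\,\delta f_k'+(-1)^k\frac{\tilde J_k}{\tilde n_k}\,\delta n_k
 =(-1)^k\delta J_k .
\]
By Lemma~\ref{bounds} and Proposition~\ref{conv}, the coefficients of
$\delta n_k$ and $\delta f_k'$ are bounded and converge pointwise on $(0,1)$.
We may thus divide by $m$ and pass to weak limits:
\begin{equation}\label{lin}
 F_1-F_2=\beta\,\frac\nu n,\qquad
 hnF_k'+(-1)^kJ_k^0\,\frac\nu n=\gamma_k,\quad k=1,2 .
\end{equation}
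The first relation shows that $\nu$ is Lipschitz and vanishes at both ends.
Subtracting the other two and using \eqref{slow}, we find
\[
 \gamma_1-\gamma_2=\beta h\Big(n\Big(\frac\nu n\Big)'+n'\,\frac\nu n\Big)
 =\beta h\nu' .
\]
So $\nu$ is monotone, and hence $\nu=0$. Then $hnF_k'=\gamma_k$ by
\eqref{lin}, so each $F_k$ is monotone, and hence $F_k=0$. This contradicts
\eqref{one}. \qed

\end{document}
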